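\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of analytic rotating patches near Kirchhoff ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba and G\'omez-Serrano that analytic convex rotating vortex patches bifurcate from ellipses. One power series, taken in a Wiener algebra, gives both the smoothness of the contour functional and the spectrum of its linearization. The method also covers the patches bifurcating from disks for the Euler and generalized surface quasi-geostrophic equations. We show in addition that the parity asserted for the odd branches in the original statement cannot hold, and we give the symmetry that replaces it.

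\vskip 0.3cm
\textit{Keywords: V-states, Kirchhoff ellipses, analyticity, Wiener algebra, Crandall--Rabinowitz, Euler, surface quasi-geostrophic}
\end{abstract}

\section{Introduction}

The purpose of this note is to construct, with as little computation as possible, the uniformly rotating vortex patches that branch off the ellipses. The vorticity of a planar ideal fluid satisfies
\[
\omega_t+u\cdot\nabla\omega=0,\qquad u=-\nabla^\perp(-\Delta)^{-1}\omega,
\]
and a patch is a solution for which $\omega(\cdot,t)$ is the indicator function of a bounded domain. Such solutions are global and unique by the work of Yudovich \cite{Y}.

A patch that turns rigidly at constant speed is called a V-state. Kirchhoff \cite{K} found that every ellipse is one. Deem and Zabusky \cite{DZ} observed $m$-fold V-states numerically, and Burbea \cite{B} obtained them by bifurcation from the disk. Hmidi, Mateu and Verdera \cite{HMV} proved that they are smooth and convex near the disk. Recent accounts of the theory are \cite{G,H}.

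Further branches leave the ellipses at a sequence of aspect ratios. Kamm \cite{Ka} computed the first ones, and we know of two proofs that they exist and have analytic boundary. Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} estimate the contour functional in Sobolev spaces on a complex strip, evaluate its linearization integral by integral, and then find the kernel and range of an infinite tridiagonal matrix. Hmidi and Mateu \cite{HM} use kernel estimates in H\"older spaces, residue calculus and a two-term recurrence. Their solutions have finite regularity a priori. Analyticity can then be obtained from Hassainia, Masmoudi and Wheeler \cite[Section 5.4]{HMW}, who rely on the free boundary theory of Kinderlehrer, Nirenberg and Spruck \cite{KNS}.

The proof below has no singular integral estimates, residues, recurrences or regularity theory, and the only theorem it quotes is that of Crandall and Rabinowitz. We expand the logarithmic kernel as a power series in a Banach algebra of analytic functions. This shows at once that the functional is smooth. At the ellipse the same series is the Fourier series of the kernel, and the spectrum can be read off from it.

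The ingredients have precedents. The decoupling of the modes at an ellipse, and the numbers $\lambda_n$ of Step 3, go back to Love \cite{L}; see also Guo, Hallstrom and Spirn \cite{GHS}. Berti, Hassainia and Masmoudi \cite{BHM} diagonalize the linearized contour equation, and they remark that the solutions of \cite{CCG,HM} can be found in their setting. The monotonicity argument in Step 4 is the one in \cite{HM}. Series expansions in Wiener algebras are familiar from vortex sheets \cite{DR} and the Muskat problem \cite{CCGS}, and \eqref{variation} is a contour form of the classical formula for differentiating over a moving domain. Our contribution is to combine these into a short complete proof, in the unknowns of \cite{CCG}.

We also treat the second theorem of \cite{CCG}, on the generalized surface quasi-geostrophic (gSQG) equation, where $u=-\nabla^\perp(-\Delta)^{-1+\al/2}\omega$ with $0<\al<2$. Its V-states were first constructed in \cite{HH} for $\al<1$ and in \cite{CCG2} for $\al\ge1$. General kernels are studied in \cite{HXX}.

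\subsection{The contour equations}

We identify $\R^2$ with $\mathbb C$ and write $v\cdot w=\Re(\bar vw)$ and $v\wedge w=\Im(\bar vw)$, so that $v\wedge iw=v\cdot w$. Integrals without limits are over a period, and $\langle f\rangle$ is the mean of $f$.

Let $z(x)$ be a $2\pi$-periodic counterclockwise parametrization of the boundary, and let $K(\zeta)=\frac1{2\pi}\log|\zeta|$. The velocity at $z(x)$ is $u=-\int K(z(y)-z(x))z'(y)\,dy$. The patch rotates with angular velocity $\Omega$ exactly when $z'\wedge(i\Omega z-u)=0$, that is, when
\begin{equation}\label{G}
G(\Omega,z):=\Omega\,z\cdot z'+\int K\big(z(x+y)-z(x)\big)\,z'(x)\wedge z'(x+y)\,dy
\end{equation}
vanishes. For $0<r<1$ put
\[
a=\frac{1+r}{2},\qquad Q=\frac{1-r}{1+r},\qquad \Omega(r)=\frac{r}{(1+r)^2}=\frac{1-Q^2}{4}.
\]
The ellipse of semiaxes $1$ and $r$ is
\[
E(x)=E_r(x)=\cos x+ir\sin x=a(e^{ix}+Qe^{-ix}).
\]
We look for real functions $R$ such that
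\begin{equation}\label{F}
F(r,R):=G\big(\Omega(r),\,E_r+Re^{ix}\big)=0.
\end{equation}
The components of this curve are $(1+R)\cos x$ and $(r+R)\sin x$. Written in components, $F$ is exactly the functional of \cite[Section 1.1]{CCG}.

For the gSQG equation, the kernel in \eqref{G} is replaced by
\[
K(\zeta)=-C(\al)|\zeta|^{-\al},\qquad C(\al)=\frac{2^{\al-1}\,\Gamma(\al/2)}{2\pi\,\Gamma(1-\al/2)},
\]
and $\al=0$ stands for the logarithmic kernel. Near the disk the equation is
\begin{equation}\label{H}
H(\Omega,R):=G\big(\Omega,\,(1+R)e^{ix}\big)=0.
\end{equation}

\subsection{Functional spaces}

Given $c>0$, let $A$ be the Wiener algebra of functions $f=\sum_{n\in\mathbb Z}f_ne^{inx}$ with
\[
\|f\|=\sum_{n\in\mathbb Z}|f_n|e^{c|n|}<\infty .
\]
Its elements extend holomorphically to $|\Im x|<c$, and $\|fg\|\le\|f\|\|g\|$. Translations and complex conjugation (for real $x$) are isometries. Let $A^1=\{f\in A:f'\in A\}$, with norm $\|f\|+\|f'\|$. Smoothness of maps between these spaces is understood over $\R$. We work in
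\[
X=\Big\{\sum_{n\ge1}b_n\cos nx\in A^1:\ b_n\in\R\Big\},\qquad
Y=\Big\{\sum_{n\ge1}b_n\sin nx\in A:\ b_n\in\R\Big\}.
\]

The results of \cite{CCG} are stated in the spaces $X^k_c$ of series $\sum_{n\ge1}b_n\cos nx$ that are analytic in the strip of half-width $c$ and have $H^k$ traces on its edges. The subspaces $X_c^{k,even}$ and $X_c^{k,odd}$ contain only even and only odd frequencies, respectively. The squared norm is equivalent to $\sum b_n^2n^{2k}e^{2cn}$, so there are continuous inclusions
\begin{equation}\label{incl}
X^k_c\subset X\quad(k\ge2),\qquad\qquad X\subset X^k_{c'}\quad(0<c'<c,\ \text{all }k).
\end{equation}

\subsection{Theorems and outline of the proofs}

Section \ref{ellipses} contains the whole proof of the main result.

\begin{theorem}\label{main}
Let $m\ge3$ be an integer. The equation
\begin{equation}\label{disp}
-1-2r+2mr-r^2-\frac{(1-r)^m}{(1+r)^{m-2}}=0
\end{equation}
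has exactly one root $r_m$ in $(0,1)$. Let $0<c<\frac12\log\frac{1+r_m}{1-r_m}$. There is a continuous curve $(r(s),R_s)\in(0,1)\times X$, $|s|<s_0$, of solutions of \eqref{F} with
\[
r(0)=r_m,\qquad R_s=s\,h_m+o(s),\qquad h_m(x)=\frac{\cos mx-\kappa}{r_m\cos^2x+\sin^2x},
\]
where the constant $\kappa$ is fixed by $\langle h_m\rangle=0$. Moreover:
\begin{enumerate}
\item[(a)] every solution close to $(r_m,0)$ in $\R\times X$ with $R\neq0$ lies on this curve;
\item[(b)] $R_s(x+\pi)=R_{(-1)^ms}(x)$ and $r(s)=r((-1)^ms)$;
\item[(c)] for $s\ne0$ the boundary of the patch is analytic, strictly convex and not an ellipse.
\end{enumerate}
In particular, for all $k$ and all $0<c'<c$ we have $R_s\in X^k_{c'}$, and $R_s\in X^{k,even}_{c'}$ if $m$ is even.
\end{theorem}

\begin{rem}
This contains every assertion of \cite[Theorem 1.1]{CCG} but one. For odd $m$, that theorem (in the version of August 2015) places $R_s$ in $X^{k,odd}_c$. The leading term $h_m$ does have only odd frequencies, but the claim about $R_s$ is false for every odd $m$, as we prove in Appendix \ref{odd}. The correct symmetry is (b). The appendix is not used elsewhere.
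\end{rem}

In Section \ref{disks} the same method gives \cite[Theorem 1.2]{CCG}.

\begin{theorem}\label{second}
Let $m\ge2$ be an integer, let $0\le\al<2$ and $c>0$, and set
\begin{equation}\label{Om}
\Omega_m=\frac{2^{\al-1}\Gamma(2-\al)}{\Gamma(1-\al/2)^2}\sum_{j=1}^{m-1}\frac{\Gamma(j+\al/2)}{\Gamma(j+2-\al/2)}.
\end{equation}
There is a continuous curve of solutions of \eqref{H} in $\R\times X$ through $(\Omega_m,0)$, along which $R=s\cos mx+o(s)$ is $2\pi/m$-periodic.
\end{theorem}

\begin{rem}
Formula \eqref{Om} gives $\frac{m-1}{2m}$ for $\al=0$ and $\frac2\pi\sum_{j=2}^m\frac1{2j-1}$ for $\al=1$. For $\al\neq1$ it telescopes to
\[
\frac{2^{\al-1}\Gamma(1-\al)}{\Gamma(1-\al/2)^2}\left(\frac{\Gamma(1+\al/2)}{\Gamma(2-\al/2)}-\frac{\Gamma(m+\al/2)}{\Gamma(m+1-\al/2)}\right).
\]
The functional used in \cite{CCG} is $H(\Omega,R)/(1+R)$ for $\al=0$ and $-H(-\Omega,R)/(1+R)$ for $\al>0$. This explains the opposite sign printed there for $\al\ne0,1$; the value for $\al=1$ is printed in our convention. By \eqref{incl}, our solutions belong to all the spaces in that statement.
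\end{rem}

\section{Existence near the ellipses}\label{ellipses}

We use the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR} in the following form. Let $X,Y$ be real Banach spaces, and suppose that:
\begin{enumerate}
\item $F$ is a $C^2$ map from a neighborhood of $(r_0,0)$ in $\R\times X$ to $Y$;
\item $F(r,0)=0$ for all $r$;
\item $D_RF(r_0,0)$ has a one-dimensional kernel $\R h$, and its range has codimension one;
\item $\pa_rD_RF(r_0,0)h$ is not in that range.
\end{enumerate}
Choose $\ell\in X^*$ with $\ell(h)=1$. Then, in a neighborhood of $(r_0,0)$, the zero set of $F$ consists of the points $(r,0)$ and a continuous curve $(r(s),R_s)$ with $r(0)=r_0$, $R_s=sh+o(s)$ and $\ell(R_s)=s$.

Steps 1 to 4 verify these hypotheses, and Step 5 proves (b) and (c). We consider only values of $r$ with
\[
Qe^{2c}<1 .
\]
By the choice of $c$, these include a neighborhood of $r_m$.

\subsection{Step 1: smoothness}

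Let $B$ be the Banach algebra of bounded continuous maps $y\mapsto W(\cdot,y)$ from $(0,2\pi)$ to $A$, with the supremum norm. Consider the divided difference
\[
\delta f(x,y)=\frac{f(x+y)-f(x)}{e^{i(x+y)}-e^{ix}},\qquad\text{for which}\qquad
\delta(e^{inx})=\frac{e^{iny}-1}{e^{iy}-1}\,e^{i(n-1)x}.
\]
Since $|e^{iny}-1|\le|n|\,|e^{iy}-1|$, the linear map $\delta:A^1\to B$ is bounded. Hence $W=1-\delta z/a\in B$ is a continuous affine function of $z\in A^1$. At $z=E$ it equals $Qe^{-i(2x+y)}$, whose norm is $Qe^{2c}<1$. For $z$ near $E$ we therefore have $\|W\|_B<1$ and
\begin{equation}\label{series}
\log|z(x+y)-z(x)|=\log|a(e^{iy}-1)|-\Re\sum_{n\ge1}\frac{W^n}{n}.
\end{equation}

The power series is a smooth function of $W$ on the open unit ball of $B$. The factor $z'(x)\wedge z'(x+y)$ in \eqref{G} is a bounded quadratic map from $A^1$ to $B$, and $z\cdot z'$ is one from $A^1$ to $A$. Integration in $y$ against $1$, or against the integrable function $\log|a(e^{iy}-1)|$, is a bounded linear map from $B$ to $A$. So $G$ is a $C^\infty$ map into $A$ for $\Omega\in\R$ and $z$ near $E$ in $A^1$.

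If $R\in X$, the curve $z=E+Re^{ix}$ satisfies $z(-x)=\overline{z(x)}$. The substitution $y\to-y$ in \eqref{G} then shows that the real function $F(r,R)$ is odd, so it lies in $Y$. Hypothesis 1 follows.

\subsection{Step 2: the ellipses are solutions}

Take $z=E$ in \eqref{series} and replace $y$ by $y-x$. With the Fourier series $\log|e^{iy}-1|=-\sum_{n\geq1}\frac{\cos ny}{n}$ we get, in $L^2(dy)$,
\[
\log|E(y)-E(x)|=\log a-\sum_{n\ge1}\frac{\cos n(y-x)+Q^n\cos n(y+x)}{n}.
\]
Thus the operator $Tf(x)=\int K(E(y)-E(x))f(y)\,dy$ satisfies
\begin{equation}\label{T}
T1=\log a,\qquad T\cos nx=-\frac{1+Q^n}{2n}\cos nx,\qquad T\sin nx=-\frac{1-Q^n}{2n}\sin nx.
\end{equation}
Since $E'=-\sin x+ir\cos x$, the case $n=1$ gives $TE'=\frac{r}{1+r}(\sin x-i\cos x)$. With $\Omega=\Omega(r)$, this is the identity
\begin{equation}\label{kirchhoff}
i\Omega E+TE'=-\Omega E'.
\end{equation}
Hence $F(r,0)=E'\wedge(i\Omega E+TE')=0$, which is hypothesis 2.

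\subsection{Step 3: the linearization}

Let $\phi\in A^1$ and put $Z(t,x,y)=(z+t\phi)(x+y)-(z+t\phi)(x)$. The integrand of $G(\Omega,z+t\phi)$ is $K(Z)\,Z_y\wedge Z_x$. For $0<y<2\pi$ we have
\begin{equation}\label{closed}
\pa_t\big(K(Z)\,Z_y\wedge Z_x\big)=\pa_x\big(K(Z)\,Z_y\wedge Z_t\big)+\pa_y\big(K(Z)\,Z_t\wedge Z_x\big).
\end{equation}
Indeed, the second derivatives of $Z$ cancel in pairs. The terms containing $\nabla K$ cancel because any three plane vectors satisfy $(u\wedge v)w+(v\wedge w)u+(w\wedge u)v=0$.

We integrate \eqref{closed} in $y$. Let $d=|e^{iy}-1|$. By Step 1, $|Z|=ad\,|1-W|$ is comparable to $d$, while $Z_t$, $Z_x$ and $Z_{tx}$ are $O(d)$. So the first two terms of \eqref{closed} are $O(1+|\log d|)$, and $\pa_t$ and $\pa_x$ commute with the integral. The last term integrates to zero, since $K(Z)\,Z_t\wedge Z_x\to0$ at both endpoints. At $t=0$ we obtain
\begin{equation}\label{variation}
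D_zG(\Omega,z)\phi=\pa_x\Big[\Omega\,z\cdot\phi+\int K\big(z(y)-z(x)\big)\,\big(\phi(x)-\phi(y)\big)\wedge z'(y)\,dy\Big].
\end{equation}

For $z=E$ and $\Omega=\Omega(r)$ the bracket is $\phi\wedge(i\Omega E+TE')-T(\phi\wedge E')$. By \eqref{kirchhoff},
\begin{equation}\label{lin}
D_zG(\Omega,E)\phi=L_r(\phi\wedge E'),\qquad L_r:=-\pa_x(\Omega+T),
\end{equation}
and by \eqref{T},
\[
L_r1=0,\qquad L_r\cos nx=\lambda_n\sin nx,\qquad \lambda_n=\frac{n(1-Q^2)}{4}-\frac{1+Q^n}{2}.
\]
Taking $\phi=he^{ix}$ we conclude that
\begin{equation}\label{DF}
D_RF(r,0)h=L_r(g_rh),\qquad g_r:=e^{ix}\wedge E'=r\cos^2x+\sin^2x=a(1-Q\cos2x).
\end{equation}
The tridiagonal matrix of \cite{CCG} is thus multiplication by $g_r$ followed by a diagonal operator.

\subsection{Step 4: kernel, range and transversality}

The left side of \eqref{disp} is $2(1+r)^2\lambda_m$. As $Q$ runs from $0$ to $1$, $\lambda_m$ goes from $(m-2)/4>0$ to $-1$, with negative derivative for $Q>0$. Since $dQ/dr<0$, the function $\lambda_m(r)$ has exactly one zero $r_m\in(0,1)$, and $\lambda_m'(r_m)\ne0$.

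Fix $r=r_m$ and write $L=L_{r_m}$ and $g=g_{r_m}$. The sequence $\lambda_n$ is strictly increasing, and $\lambda_n/n\to\Omega>0$. Hence $|\lambda_n|$ is comparable to $n$ for $n\ne m$. It follows that $L:X\to Y$ has kernel $\R\cos mx$, and that its range consists of the elements of $Y$ with no $\sin mx$ term.

Because $\|Q\cos2x\|=Qe^{2c}<1$, we have $1/g\in A$, and then $(1/g)'=-g'/g^2\in A$. So $Mh=gh-\langle gh\rangle$ is an automorphism of $X$, with inverse
\[
M^{-1}q=\frac1g\Big(q-\frac{\langle q/g\rangle}{\langle 1/g\rangle}\Big).
\]
As $L1=0$, formula \eqref{DF} reads $D_RF(r_m,0)=LM$. This operator has the same range as $L$, and its kernel is spanned by $M^{-1}\cos mx=h_m$. This is hypothesis 3.

Let $b(r)$ be the coefficient of $\cos mx$ in $g_rh_m$, so that $b(r_m)=1$. By \eqref{DF}, the coefficient of $\sin mx$ in $D_RF(r,0)h_m$ is $\lambda_m(r)b(r)$. Its derivative at $r_m$ is $\lambda_m'(r_m)\neq0$, which is hypothesis 4.

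We now apply the Crandall--Rabinowitz theorem, taking for $\ell(R)$ the coefficient of $\cos mx$ in $gR$. This gives the curve of Theorem \ref{main} and property (a).

\subsection{Step 5: symmetry and shape}

We decrease $s_0$ whenever necessary. Replacing $R$ by $R(\cdot+\pi)$ replaces $z$ by $-z(\cdot+\pi)$, and so takes solutions to solutions. Since $g$ is $\pi$-periodic, it multiplies $\ell(R)$ by $(-1)^m$. Thus (b) follows from (a) and $\ell(R_s)=s$.

The boundary $z=z_1+iz_2=E_{r(s)}+R_se^{ix}$ is analytic and $C^2$-close to an ellipse, so it is a simple curve of positive curvature. As $s\to0$,
\[
\frac1s\Big(z_1^2+\frac{z_2^2}{r(s)^2}-1\Big)\longrightarrow\frac{2gh_m}{r_m}=\frac{2(\cos mx-\kappa)}{r_m}
\]
uniformly, while $1,z_1,z_2,z_1z_2,z_1^2$ tend to a basis of the trigonometric polynomials of degree at most $2$. Since $m\ge3$, these six functions are linearly independent for small $s\ne0$. Hence the boundary lies on no conic, which proves (c). The last assertion of Theorem \ref{main} follows from \eqref{incl} and (b). \qed

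\section{Existence near the disk}\label{disks}

We prove Theorem \ref{second} by checking the same four hypotheses for $H$, with $\Omega$ as the parameter. Put
\[
J(y)=K(e^{iy}-1),\qquad \mu_n=1+\int|J(y)|\,|e^{iny}-1|\,dy .
\]
We replace the norm of $A^1$ by the stronger norm $\sum(1+|n|)\mu_n|f_n|e^{c|n|}$, and we restrict $X$ and $Y$ to frequencies divisible by $m$. Multiplication by $e^{ix}$ remains bounded, because $\mu_{n+1}\le\mu_n+\mu_1$.

For $\al=0$, smoothness is Step 1 with $r=1$. For $\al>0$, let $W=1-\delta z$, which vanishes at $z=e^{ix}$. The integrand of \eqref{G} is
\[
\exp\Big(\al\Re\sum_{n\ge1}\frac{W^n}{n}\Big)\;z'(x)\wedge\Big[J(y)\big(z'(x+y)-z'(x)\big)\Big].
\]
The first two factors are smooth functions of $z$ with values in $B$. By the definition of $\mu_n$, the last one is a bounded linear function of $z$ with values in $L^1((0,2\pi);A)$. So $H$ is smooth with values in $A$. It commutes with translations and takes even functions to odd ones, so its values lie in $Y$. Also $H(\Omega,0)=\int J(y)\sin y\,dy=0$.

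Formula \eqref{variation} remains valid for $\al>0$: the first two terms of \eqref{closed} are now $O(d^{1-\al})$, which is integrable, and the boundary term is $O(d^{2-\al})$. With $z=e^{ix}$ and $\phi=e^{ix}\cos nx$ it gives
\begin{equation}\label{DH}
D_RH(\Omega,0)\cos nx=n(\Omega_n-\Omega)\sin nx,\qquad \Omega_n:=\int J(y)(\cos ny-\cos y)\,dy.
\end{equation}

These are the numbers \eqref{Om}. For $\al=0$, \eqref{T} with $Q=0$ gives $\Omega_n=\frac{n-1}{2n}$. For $\al>0$ we use the classical integral \cite[3.631.1]{GR}
\[
\int_0^\pi(2\sin u)^{\nu-1}\sin bu\,du=\frac{\pi\,\Gamma(\nu)\sin(b\pi/2)}{\Gamma\big(\frac{\nu+1+b}2\big)\Gamma\big(\frac{\nu+1-b}2\big)},\qquad\nu>0.
\]
Together with the reflection formula for $\Gamma$, it yields
\[
\Omega_{n+1}-\Omega_n=2C(\al)\int_0^\pi(2\sin u)^{1-\al}\sin\big((2n+1)u\big)\,du
=\frac{2^{\al-1}\Gamma(2-\al)}{\Gamma(1-\al/2)^2}\,\frac{\Gamma(n+\al/2)}{\Gamma(n+2-\al/2)},
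\]
and \eqref{Om} follows since $\Omega_1=0$.

The increments of $\Omega_n$ are positive and comparable to $n^{\al-2}$. For $n>m$, the difference $\Omega_n-\Omega_m$ is therefore comparable to $1$, $\log n$ or $n^{\al-1}$, according as $\al<1$, $\al=1$ or $\al>1$. The inequality $|e^{iny}-1|\le\min(2,nd)$ bounds $\mu_n$ by a constant times the same quantity. By \eqref{DH}, the kernel of $D_RH(\Omega_m,0)$ is then $\R\cos mx$, and its range consists of the elements of $Y$ with no $\sin mx$ term. Finally, $\pa_\Omega D_RH(\Omega_m,0)\cos mx=-m\sin mx$ is outside this range. The Crandall--Rabinowitz theorem completes the proof. \qed

\appendix

\section{The odd branches contain even frequencies}\label{odd}

\begin{proposition}
Let $m\ge3$ be odd, $k\ge3$ and $c>0$. In some neighborhood of $(r_m,0)$ in $\R\times X_c^{k,odd}$, equation \eqref{F} has no solution with $R\ne0$.
\end{proposition}

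\begin{proof}
We may decrease $c$ so that Theorem \ref{main} applies. Suppose the claim fails. By \eqref{incl} and (a), there are nonzero $s_j\to0$ with $R_{s_j}(\cdot+\pi)=-R_{s_j}$. By (b), $F(r(s_j),\pm R_{s_j})=0$. Adding the two Taylor expansions in $R$ and dividing by $s_j^2$, we get $D_R^2F(r_m,0)[h_m,h_m]=0$ in the limit. With $r=r_m$, $\Omega=\Omega(r_m)$ and $\phi=h_me^{ix}$, this gives
\begin{equation}\label{cubic}
G(\Omega,E+t\phi)=O(t^3).
\end{equation}

Since $m$ is odd and $g$ is $\pi$-periodic, $\kappa=0$. Using $E\wedge E'=r$ we decompose
\[
\phi=fE+pE',\qquad f=\frac{\cos mx}{r},\qquad p=\frac{(1-r)\sin2x\,\cos mx}{2r\,g}.
\]
We remove the tangential part by the change of parameter $\theta(x)=x-tp(x)$. As $E''=-E$,
\[
(E+t\phi)\circ\theta=E+tfE+t^2w+O(t^3),\qquad w=-\tfrac12p^2E-p\phi',\qquad w\wedge E'=r\big(\tfrac12p^2-pf'\big).
\]
The expansion holds in $A^1$, because $p$ and $\phi$ are holomorphic in a strip of half-width greater than $c$. From \eqref{G} we have $G(\Omega,z\circ\theta)=\theta'\,G(\Omega,z)\circ\theta$, so the new curve also satisfies \eqref{cubic}, uniformly in real $x$. By \eqref{lin}, the vanishing of the coefficient of $t^2$ says that
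\begin{equation}\label{order2}
r\,L\big(\tfrac12p^2-pf'\big)=-\tfrac12D_z^2G(\Omega,E)[fE,fE].
\end{equation}

The right side is a trigonometric polynomial. Indeed, for $z=E+tfE$ we have $W=Qe^{-i(2x+y)}-t\,\delta(fE)/a$, and $\delta(fE)$ is a trigonometric polynomial in $(x,y)$. By \eqref{series}, each Taylor coefficient in $t$ of the integrand of \eqref{G} is a finite sum of terms $e^{i(jx+ly)}v(y)$ and $e^{i(jx+ly)}v(2x+y)$, with $v$ periodic and integrable. Their integrals in $y$ are multiples of $e^{ijx}$ and $e^{i(j-2l)x}$.

The function $\frac12p^2-pf'$ is even, and $\lambda_n\neq0$ for $n>m$. So \eqref{order2} forces it to be a trigonometric polynomial too. However, $g$ has simple zeros at the nonreal points where $\cos2x=1/Q$, and $\sin2x\cos mx$ has only real zeros. At those points $p$ has a simple pole, and $\frac12p^2-pf'$ has a double pole. This is a contradiction.
\end{proof}

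\end{document}
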